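\documentclass[10pt]{article}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\E}{\mathbf{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of homogenization\\ for diffusions with semipermeable interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aryasova, Pavlyukevich and Pilipenko proved that a multivariate stochastic differential
equation with local times on closely spaced parallel hyperplanes is well posed, and that
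the local times turn into a regular drift as the spacing $\e$ goes to zero. We derive both
theorems from one explicit change of variables, which is close to the identity and removes
all the local times at once. The convergence then follows from Gronwall's lemma, with no
use of exit times or tightness, and comes with the sharp strong rate $\e$. We also correct
the formula for the limit drift in the case of unequally spaced interfaces.
\end{abstract}

\noindent
\textbf{Keywords:} semipermeable interfaces, homogenization, corrector, It\^o--Tanaka
formula, weak uniqueness, rate of convergence.

\smallskip
\noindent
\textbf{2020 Mathematics Subject Classification:} 60H10, 60F17, 60J55, 60J60

\section{Setting and main results}

Homogenization replaces a medium that has a fine microstructure by a uniform medium with the
same large-scale behaviour. For diffusions with rapidly oscillating coefficients, the
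classical tool is a \emph{corrector}: a small deformation of the coordinates that makes the
singular terms cancel in It\^o's formula, see Bensoussan et al.\ \cite{BLP}. In this note we
apply it to the layered medium of Aryasova et al.\ \cite{APP24}, whose microstructure
consists of many parallel, weakly skewed membranes. For this medium a corrector can be
written down explicitly.

Let $n\geq 0$. We write points of $\bR^{n+1}$ as $z=(z^0,\dots,z^n)=(x,y)$, where
$x\in\bR$ and $y\in\bR^n$. For $\e\in(0,1]$, the membranes are the hyperplanes
$\{a^\e_k\}\times\bR^n$, where $(a^\e_k)_{k\in\bZ}$ is a strictly increasing sequence
without accumulation points. For a continuous real semimartingale $X$ with symmetric local
times $L^a(X)$ we put
\[
\Lambda^\e_t(X)=\e\sum_{k\in\bZ}L^{a^\e_k}_t(X).
\]
On a bounded time interval, only finitely many terms of this sum are non-zero.

The medium is described by a drift vector $b$, an $(n+1)\times m$ matrix $\sigma$, a
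skewness $\beta$ and a penetration direction $(1,\theta^1,\dots,\theta^n)$, all of them
functions of $z$. Let
\[
\Sigma=(\Sigma^{ij})_{0\leq i,j\leq n}=\sigma\sigma^\top,\qquad
\gamma=\beta\cdot(1,\theta^1,\dots,\theta^n)^\top .
\]
In vector form, the stochastic differential equation (SDE) of \cite{APP24} for the process
$Z^\e=(X^\e,Y^\e)$ reads
\begin{equation}\label{e:Z}
Z^\e_t=z_0+\int_0^t\sigma(Z^\e_s)\,\di W_s+\int_0^t b(Z^\e_s)\,\di s
+\int_0^t\gamma(Z^\e_s)\,\di\Lambda^\e_s(X^\e),\qquad t\geq 0.
\end{equation}
A weak solution consists of a continuous semimartingale $Z^\e$ and an $m$-dimensional
Brownian motion $W$ on some filtered probability space such that \eqref{e:Z} holds.

\smallskip
\noindent\textbf{Assumptions A:}

\smallskip
\noindent\textbf{A}$_{\mathrm{coeff}}$: The functions $b,\sigma,\beta,\theta$ are of class
$C^2$ and are bounded together with their first and second derivatives.

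\smallskip
\noindent\textbf{A}$_a$: There is a bounded Lipschitz function $\rho\colon\bR\to\bR$ with
$\inf\rho>0$ such that
\[
\eta_\e:=\sup_{k\in\bZ}\Big|\frac{a^\e_{k+1}-a^\e_k}{\e}-\rho(a^\e_k)\Big|\to0,
\qquad \e\to0 .
\]

\noindent\textbf{A}$_\Sigma$: The eigenvalues of $\Sigma(z)$ are bounded away from zero,
uniformly in $z$.

\smallskip
The first and the third assumption are those of \cite{APP24}. The second is taken from the
later paper \cite{APP25} and includes the membranes of \cite{APP24}, see Remark~\ref{r:d}.
We prove the following two theorems.

\begin{thm}\label{t:exist}
Under Assumptions \emph{\textbf{A}} there is $\e_0\in(0,1]$ such that for every
$\e\in(0,\e_0]$ and every $z_0\in\bR^{n+1}$ a weak solution of \eqref{e:Z} exists, is unique
in law, and has the strong Markov property.
\end{thm}

\begin{thm}\label{t:hom}
Suppose that Assumptions \emph{\textbf{A}} hold. Given a weak solution $(Z^\e,W)$ of
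\eqref{e:Z}, let $\bar Z$ be the strong solution, driven by the same $W$, of the SDE with
Lipschitz coefficients
\begin{equation}\label{e:lim}
\bar Z_t=z_0+\int_0^t\sigma(\bar Z_s)\,\di W_s+\int_0^t\bar b(\bar Z_s)\,\di s,
\qquad \bar b(z)=b(z)+\gamma(z)\frac{\Sigma^{00}(z)}{\rho(x)}.
\end{equation}
Then for all sufficiently small $\e$ and all $T>0$
\begin{equation}\label{e:rate}
\E\sup_{t\leq T}|Z^\e_t-\bar Z_t|^2\leq C_T(\e+\eta_\e)^2,
\end{equation}
where $C_T$ depends neither on $\e$ nor on $z_0$. In particular, $Z^\e\Rightarrow\bar Z$ in
$C(\bR_+,\bR^{n+1})$ as $\e\to0$.
\end{thm}

\begin{rem}\label{r:d}
In \cite{APP24} the membranes are placed at $a^\e_k=\phi(\e k)$, where
$\phi(u)=\int_0^u d(v)\,\di v$, $d\in C^1_b(\bR)$ and $\inf d>0$. The ratio
$(a^\e_{k+1}-a^\e_k)/\e$ is then the mean of $d$ over $[\e k,\e(k+1)]$, and
$\e k=\phi^{-1}(a^\e_k)$. Hence \textbf{A}$_a$ holds with
\[
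\rho=d\circ\phi^{-1},\qquad \eta_\e\leq\e\|d'\|_\infty ,
\]
and \eqref{e:rate} gives the strong rate $\e$. Theorems \ref{t:exist} and \ref{t:hom} thus
contain the main results of \cite{APP24} (Theorems 1.1 and 1.3 there), with one correction.
The limit drift is printed in \cite{APP24} with $d(x)$ in place of
$\rho(x)=d(\phi^{-1}(x))$. The two agree if $d$ is constant, and they agree at $x=0$, where
the local computations of \cite{APP24} are carried out. For membranes whose spacing near $x$
is $\e d(x)$, the printed formula is exactly Theorem~\ref{t:hom} with $\rho=d$. For
$a^\e_k=\phi(\e k)$ the correction is needed, as the next example shows.
\end{rem}

\begin{exa}
Take $n=0$, $m=1$, $\sigma=\beta=1$, $b=0$ and $d(u)=2+\cos u$. Then $\phi(\pi)=2\pi$, so
the membranes near $x=2\pi$ are about $\e d(\pi)=\e$ apart. The limit drift at this point is
$1/\rho(2\pi)=1$, whereas $1/d(2\pi)=1/3$. The continuous drifts $1/\rho$ and $1/d$ are
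different, and so are the laws of the corresponding diffusions.
\end{exa}

The removal of local times by a change of the space variable goes back to Harrison and Shepp
\cite{HS} and to Le Gall \cite{LeGall}, who also obtained strong limit theorems in dimension
one in this way. For drifts that are functions, the analogous device is due to Zvonkin
\cite{Zvonkin}. In higher dimensions, equations with a single membrane were solved by
Takanobu \cite{Tak86,Tak87}, and Atar and Budhiraja \cite{AB} gave a short proof for
$\sigma=\Id$. Weinryb \cite{Weinryb} treated periodic arrays of membranes in the plane,
taking well-posedness as a hypothesis.

The closest works are those of Aryasova et al.\ \cite{APP24,APP25}. In \cite{APP24}, the
local time is removed near one membrane at a time, with the help of Hadamard's inverse
function theorem and of Peskir's formula \cite{Peskir}. Uniqueness is deduced from Gao's
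theorem \cite{Gao} on diffusion matrices that jump across a hyperplane, and the local
solutions are pieced together. The convergence proof consists of asymptotic expansions for
the exit time and the exit position of a thin strip, a tightness argument, and the
identification of the limit through a martingale problem. The paper \cite{APP25} covers
Lipschitz and time-dependent coefficients, skewness that need not be small, sticky membranes
and other scalings. It again builds on exit estimates for thin strips, and uses compactness
for existence and Gao's theorem for uniqueness. Of these extensions we touch only on
Lipschitz coefficients, in Remark~\ref{r:lip}.

We keep the idea of \cite{APP24} of passing to an It\^o equation with discontinuous
coefficients, but we use no result of \cite{APP24,APP25}. The contribution of this note is
the choice of the transformation: it serves all the membranes simultaneously, and the
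coefficients of the transformed equation are \emph{uniformly} close to those of
\eqref{e:lim}.

\medskip
\noindent\textbf{Sketch of the proof.}
Join each two neighbouring points $a^\e_k$ by a parabolic arc with end slopes $\pm\e$, and
call the resulting function $h$. (A single such parabola is used in
\cite[Lemma 3.6]{APP24} to compare two exit times.) In the It\^o--Tanaka formula for
$h(X^\e)$, the corners of $h$ produce exactly $\di\Lambda^\e$, the arcs produce approximately
$-\Sigma^{00}\rho^{-1}\di t$, and the remaining terms are of order $\e$. Therefore
$Z^\e-h(X^\e)\gamma(Z^\e)$ solves a small perturbation of \eqref{e:lim}
(Section~\ref{s:F}). The jumps of the perturbed diffusion matrix are of order $\e$, so that
the classical theory of Stroock and Varadhan gives Theorem~\ref{t:exist}
(Section~\ref{s:eu}). Gronwall's lemma gives Theorem~\ref{t:hom} (Section~\ref{s:conv},
which does not depend on Section~\ref{s:eu}).

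\medskip
\noindent\textbf{Notation.}
We write $|\cdot|$ for the Euclidean norm of vectors and matrices, $\|\cdot\|_\infty$ for the
supremum norm, $Df$ for the Jacobian matrix, $\partial_j=\partial/\partial z^j$ and
$e_0=(1,0,\dots,0)^\top$. For a vector semimartingale, $\langle Z\rangle$ is the matrix
$(\langle Z^i,Z^j\rangle)$. Constants $C$ and $C_T$ may change from line to line, but never
depend on $\e$, $k$ or $z_0$.

We need the following facts about a continuous real semimartingale $X$, see Revuz and Yor
\cite[Chapter VI, \S1]{RY}. The measure $\di L^a_t(X)$ is carried by $\{t\colon X_t=a\}$. If
$f$ is a difference of convex functions, $f'$ is the mean of its one-sided derivatives, the
measure $f''$ is its second derivative, and $g\geq0$ is Borel, then
\begin{equation}\label{e:IT}
\begin{aligned}
f(X_t)&=f(X_0)+\int_0^t f'(X_s)\,\di X_s+\frac12\int_\bR L^a_t(X)\,f''(\di a),\\
\int_\bR g(a)L^a_t(X)\,\di a&=\int_0^t g(X_s)\,\di\langle X\rangle_s .
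\end{aligned}
\end{equation}

\section{Removal of the local times}\label{s:F}

From now on $\e$ is so small that $\eta_\e\leq\frac12\inf\rho$, and we write $a_k=a^\e_k$.
Define
\[
\rho_\e(x)=\frac{a_{k+1}-a_k}{\e},\qquad
h(x)=\frac{(x-a_k)(a_{k+1}-x)}{\rho_\e(x)},\qquad x\in[a_k,a_{k+1}),\ k\in\bZ .
\]
By \textbf{A}$_a$,
\begin{equation}\label{e:hb}
C^{-1}\leq\rho_\e\leq C,\qquad \|\rho_\e-\rho\|_\infty\leq C(\e+\eta_\e),\qquad
\|h\|_\infty\leq C\e^2,\qquad \|h'\|_\infty\leq\e .
\end{equation}
At each $a_k$ the continuous function $h$ has the left derivative $-\e$ and the right
derivative $\e$. Thus
\begin{equation}\label{e:h}
h(a_k)=h'(a_k)=0,\qquad
\frac12h''(\di x)=\e\sum_{k\in\bZ}\delta_{a_k}(\di x)-\frac{\di x}{\rho_\e(x)} .
\end{equation}
The change of variables is
\begin{equation}\label{e:F}
F(z)=z-h(x)\gamma(z).
\end{equation}
The first and second order terms in It\^o's formula for $F$ will be given by
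\begin{align*}
J(z)&=\Id-h'(x)\gamma(z)e_0^\top-h(x)D\gamma(z),\\
Q(z)[M]&=\frac{\gamma(z)}{\rho_\e(x)}M^{00}-h'(x)\sum_{j=0}^n\partial_j\gamma(z)M^{0j}
-\frac{h(x)}{2}\sum_{i,j=0}^n\partial_i\partial_j\gamma(z)M^{ij},
\end{align*}
where $M$ is a square matrix of size $n+1$.

\begin{lem}\label{l:ito}
Every continuous semimartingale $Z=(X,Y)$ in $\bR^{n+1}$ satisfies
\begin{equation}\label{e:ito}
\di F(Z)=J(Z)\big(\di Z-\gamma(Z)\,\di\Lambda^\e(X)\big)+Q(Z)[\di\langle Z\rangle].
\end{equation}
\end{lem}

\begin{proof}
By \eqref{e:IT} and \eqref{e:h},
\begin{equation}\label{e:hX}
\di h(X)=h'(X)\,\di X+\di\Lambda^\e(X)-\frac{\di\langle X\rangle}{\rho_\e(X)} .
\end{equation}
The product rule and It\^o's formula for $\gamma(Z)$ give
\begin{align*}
\di\big(h(X)\gamma(Z)\big)=\gamma(Z)\,\di h(X)
&+h(X)\Big(D\gamma(Z)\,\di Z
+\frac12\sum_{i,j}\partial_i\partial_j\gamma(Z)\,\di\langle Z^i,Z^j\rangle\Big)\\
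&+h'(X)\sum_j\partial_j\gamma(Z)\,\di\langle X,Z^j\rangle .
\end{align*}
Hence $\di F(Z)=J(Z)\,\di Z-\gamma(Z)\,\di\Lambda^\e(X)+Q(Z)[\di\langle Z\rangle]$. This is
\eqref{e:ito}, because $\Lambda^\e(X)$ grows only when $Z$ is on a membrane, and there
$J=\Id$ by \eqref{e:h}.
\end{proof}

If $Z^\e$ solves \eqref{e:Z}, then $\di\langle Z^\e\rangle=\Sigma(Z^\e)\,\di t$, and
\eqref{e:ito} becomes
\begin{equation}\label{e:FZ}
\di F(Z^\e)=\sigma_\e(Z^\e)\,\di W+b_\e(Z^\e)\,\di t,\qquad
\text{where}\quad \sigma_\e:=J\sigma,\quad b_\e:=Jb+Q[\Sigma].
\end{equation}
From \eqref{e:hb} and \textbf{A}$_{\mathrm{coeff}}$ we read off that
\begin{equation}\label{e:close}
\|h\gamma\|_\infty\leq C\e^2,\qquad
\|J-\Id\|_\infty+\|\sigma_\e-\sigma\|_\infty\leq C\e,\qquad
\|b_\e-\bar b\|_\infty\leq C(\e+\eta_\e).
\end{equation}

\section{Existence and uniqueness. Proof of Theorem \ref{t:exist}}\label{s:eu}

We first show that the passage from \eqref{e:Z} to \eqref{e:FZ} can be reversed.

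\begin{lem}\label{l:G}
For small $\e$, the map $F$ is a homeomorphism of $\bR^{n+1}$, and its inverse $G$ takes
continuous semimartingales to continuous semimartingales.
\end{lem}

\begin{proof}
Fix $p\in C^\infty_c(\bR)$ with $p(s)=s(1-s)$ on $[0,1]$. With $\ell_k=a_{k+1}-a_k$, put
\[
h_k(x)=\e\ell_k\,p\Big(\frac{x-a_k}{\ell_k}\Big),\qquad F_k(z)=z-h_k(x)\gamma(z).
\]
Then $F_k$ is of class $C^2$ and equals $F$ on the strip $S_k=[a_k,a_{k+1}]\times\bR^n$. The
maps $h\gamma$ and $h_k\gamma$ have Lipschitz constants at most $C\e$, which is less than
$1/2$ for small $\e$. By the contraction principle, $F$ and $F_k$ are bijections of
$\bR^{n+1}$ with Lipschitz inverses $G$ and $G_k$. By the inverse function theorem,
$G_k\in C^2$.

The map $F$ fixes each membrane pointwise, and its component $x-h(x)\beta(x,y)$ is strictly
increasing in $x$. Hence $F(z)\in S_k$ if and only if $z\in S_k$, so that $G=G_k$ on $S_k$.
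Let $\pi_k(x,y)=((x\vee a_k)\wedge a_{k+1},y)$ be the projection onto $S_k$. Then
\[
G(u)=u+\sum_{k\in\bZ}\big(G_k(\pi_k u)-\pi_k u\big).
\]
Indeed, the $k$-th term equals $G(u)-u$ if $u$ is in the interior of $S_k$. Otherwise
$\pi_ku$ lies on a membrane, and the term vanishes.

If $U$ is a continuous semimartingale, then so is $\pi_kU$ by \eqref{e:IT}, and so is
$G_k(\pi_kU)$ by It\^o's formula. Until $U$ leaves a given ball, only finitely many $k$
contribute to the sum. Thus $G(U)$ is a continuous semimartingale.
\end{proof}

\begin{prp}\label{p:equiv}
For small $\e$, a pair $(Z,W)$ solves \eqref{e:Z} if and only if $U=F(Z)$ solves
\begin{equation}\label{e:U}
\di U=\sigma_\e(G(U))\,\di W+b_\e(G(U))\,\di t,\qquad U_0=F(z_0).
\end{equation}
\end{prp}

\begin{proof}
One implication is \eqref{e:FZ}. Conversely, let $U$ solve \eqref{e:U}. By Lemma~\ref{l:G},
$Z=(X,Y)=G(U)$ is a continuous semimartingale, so $\di U$ is given both by \eqref{e:ito} and
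by \eqref{e:U}. We equate the two expressions and multiply by $J(Z)^{-1}$, which exists and
is bounded by \eqref{e:close}. This gives
\[
\di Z=\sigma(Z)\,\di W+b(Z)\,\di t+\gamma(Z)\,\di\Lambda^\e(X)
+J(Z)^{-1}Q(Z)\big[\Sigma(Z)\,\di t-\di\langle Z\rangle\big].
\]
All terms on the right except the first have finite variation. Hence
$\di\langle Z\rangle=\Sigma(Z)\,\di t$, the last term vanishes, and we are left with
\eqref{e:Z}.
\end{proof}

To equation \eqref{e:U} we apply the classical well-posedness theorem for diffusion matrices
with small local oscillation.

\begin{thm}[Stroock and Varadhan]\label{t:SV}
For $N\geq1$ and $\lambda\in(0,1)$ there is $\delta=\delta(N,\lambda)>0$ with the following
property. Let $s\colon\bR^N\to\bR^{N\times m}$ and $c\colon\bR^N\to\bR^N$ be bounded Borel
functions. Suppose that the eigenvalues of $A=ss^\top$ lie in $[\lambda,1/\lambda]$, and that
each $u\in\bR^N$ has a neighbourhood on which $|A(\cdot)-A(u)|\leq\delta$. Then for every
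starting point the equation $\di U=s(U)\,\di W+c(U)\,\di t$ has a weak solution, which is
unique in law, and these laws form a strong Markov family.
\end{thm}

For $c=0$ and a measurable $A$ that is everywhere within $\delta$ of a constant matrix, this
is the perturbation result of \cite[Section 7.1]{SV}. The stated form follows as in
\cite[Section 7.2]{SV}: one replaces $A$ by $A(u)$ outside the neighbourhood of $u$, adds the
drift by \cite[Theorem 6.4.3]{SV}, and localizes by \cite[Theorem 6.6.1]{SV}. The strong
Markov property is \cite[Theorem 6.2.2]{SV}. See also \cite[Section 2.6]{Krylov} for
existence, and \cite[Section 5.4]{KS} for the equivalence of martingale problems and weak
solutions.

\begin{proof}[Proof of Theorem \ref{t:exist}]
The coefficients of \eqref{e:U} are bounded and Borel, and its diffusion matrix is
$A_\e=(\sigma_\e\sigma_\e^\top)\circ G$. Since $\Sigma$ is Lipschitz and
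$|G(u)-u|\leq\|h\gamma\|_\infty$, the bounds \eqref{e:close} yield
\[
\|A_\e-\Sigma\|_\infty\leq C\e .
\]
By \textbf{A}$_\Sigma$, for small $\e$ the eigenvalues of $A_\e$ lie in an interval
$[\lambda,1/\lambda]$ that does not depend on $\e$. By the continuity of $\Sigma$, we have
$\limsup_{v\to u}|A_\e(v)-A_\e(u)|\leq2C\e$ for every $u$, and this is less than
$\delta(n+1,\lambda)$ for small $\e$. So Theorem~\ref{t:SV} applies to \eqref{e:U}.
Existence and uniqueness in law pass to \eqref{e:Z} by Proposition~\ref{p:equiv}, and the
strong Markov property is preserved by the homeomorphism $G$.
\end{proof}

\section{Convergence. Proof of Theorem \ref{t:hom}}\label{s:conv}

\begin{proof}[Proof of Theorem \ref{t:hom}]
By \eqref{e:F} and \eqref{e:FZ},
\[
Z^\e_t=z_0+\int_0^t\sigma(Z^\e_s)\,\di W_s+\int_0^t\bar b(Z^\e_s)\,\di s+R^\e_t,
\]
where
\[
R^\e_t=(h\gamma)(Z^\e_t)-(h\gamma)(z_0)+\int_0^t(\sigma_\e-\sigma)(Z^\e_s)\,\di W_s
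+\int_0^t(b_\e-\bar b)(Z^\e_s)\,\di s .
\]
By \eqref{e:close} and Doob's inequality, $\E\sup_{t\leq T}|R^\e_t|^2\leq C_T(\e+\eta_\e)^2$.
Put $g(t)=\E\sup_{s\leq t}|Z^\e_s-\bar Z_s|^2$, which is finite because $\sigma$ and $\bar b$
are bounded. These two functions are also Lipschitz, so subtracting \eqref{e:lim} and using
the Doob and Cauchy--Schwarz inequalities we get
\[
g(t)\leq C_T(\e+\eta_\e)^2+C_T\int_0^t g(s)\,\di s,\qquad t\leq T .
\]
Gronwall's lemma gives \eqref{e:rate}. The law of $\bar Z$ is the same on every probability
space, and $T$ is arbitrary. Hence $Z^\e\Rightarrow\bar Z$ in $C(\bR_+,\bR^{n+1})$.
\end{proof}

We close with two by-products of the argument.

\begin{rem}\label{r:lip}
The bound \eqref{e:rate} holds for every weak solution of \eqref{e:Z} as soon as $b$,
$\sigma$ and $\gamma$ are bounded and Lipschitz, even if $\Sigma$ is degenerate. Indeed,
\textbf{A}$_\Sigma$ was not used in its proof, and second derivatives were needed only for
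$\gamma$. Let $\tilde\gamma$ be a mollification of $\gamma$ at scale $\e$, so that
$\|\tilde\gamma-\gamma\|_\infty\leq C\e$, $\|D\tilde\gamma\|_\infty\leq C$ and
$\|\partial_i\partial_j\tilde\gamma\|_\infty\leq C/\e$. Build $F$, $J$ and $Q$ from
$\tilde\gamma$. The bounds \eqref{e:close} persist because $\|h\|_\infty\leq C\e^2$. The
remainder $R^\e_t$ acquires the term
$\int_0^t(\gamma-\tilde\gamma)(Z^\e_s)\,\di\Lambda^\e_s(X^\e)$, whose norm is at most
$C\e\Lambda^\e_T(X^\e)$. Finally, \eqref{e:hX} and $h'(X^\e)\,\di\Lambda^\e(X^\e)=0$ show
that $\E\,\Lambda^\e_T(X^\e)^2\leq C_T$.
\end{rem}

\begin{rem}
The order $\e^2$ in \eqref{e:rate} cannot be improved. Let $n=0$, $m=1$, $\sigma=\beta=1$,
$b=0$, $a_k=\e k$ and $z_0=0$, so that $\rho=1$ and $\eta_\e=0$. By \eqref{e:hX},
\[
Z^\e_t-\bar Z_t=\Lambda^\e_t(X^\e)-t=h(X^\e_t)-\int_0^t h'(X^\e_s)\,\di W_s .
\]
By \eqref{e:IT} the process spends zero time on the membranes, and off the membranes
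$(h')^2=\e^2-4h$. Therefore It\^o's formula for the square of $h(X^\e)$ gives
\[
\E\,h(X^\e_t)^2=\E\int_0^t\big((h')^2-2h\big)(X^\e_s)\,\di s
=\frac32\,\E\int_0^t h'(X^\e_s)^2\,\di s-\frac{\e^2t}{2}.
\]
Since $\|h\|_\infty\leq\e^2$, it follows that $\e^{-2}\,\E|Z^\e_t-\bar Z_t|^2\to t/3$ as
$\e\to0$.
\end{rem}

\end{document}
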